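\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmat}{Theorem~A'}
\newtheorem*{thmb}{Theorem~B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{q}{Open problem}

\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\ch{\axiomfont{CH}}
\newcommand\gch{\axiomfont{GCH}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\renewcommand\mid{\mathrel{|}\allowbreak}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\chr}{Chr}
\DeclareMathOperator{\egh}{EGH}
\DeclareMathOperator{\p}{P}

\title{Wild edge colorings, revisited}
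\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A 1975 problem of Erd\H{o}s, Galvin and Hajnal asks whether the edges of a graph of chromatic number $\kappa$ can be given $\kappa$ colors so that every partition of the vertices into fewer than $\kappa$ classes has a class containing edges of all colors.
We show that the answer is positive for $\kappa=\mu^{++}$ whenever $2^\mu=\mu^+$.
In $\zfc$ alone, we determine the optimal number of colors at every strong limit $\kappa$ that is not a limit of Mahlo cardinals.
\end{abstract}
\maketitle

\section{Introduction}

We study strong colorings whose domain is an arbitrary graph of large chromatic number. Two principles will be considered.

\begin{defn}[Erd\H{o}s, Galvin and Hajnal, \cite{EGH}]
For a graph $G=(V,E)$, $\p(G,\theta,\kappa)$ states that there is a coloring $c:E\rightarrow\theta$ such that every partition of $V$ into fewer than $\kappa$ classes has a class $X$ with $c[E\cap[X]^2]=\theta$.
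\end{defn}

\begin{defn}
$\egh(\kappa,\theta)$ states that $\p(G,\theta,\kappa)$ holds for every graph $G$ of chromatic number $\kappa$.\footnote{No bound is imposed on the number of vertices of $G$.}
\end{defn}

Since $\p(G,1,\kappa)$ merely says that $\chr(G)\ge\kappa$, the issue is whether one color can always be upgraded to many. What is known depends on the graph and on the cardinal.

$\br$ For the complete graph $K_\kappa$ on a regular $\kappa$, $\p(K_\kappa,\theta,\kappa)$ follows from $\kappa\nrightarrow[\kappa]^2_\theta$.
Thus, by Todor\v{c}evi\'c's theorem \cite{Tod}, it holds with $\theta=\kappa$ whenever $\kappa$ is the successor of a regular cardinal.
Complete graphs also set the limits. For an infinite $\kappa$, $\egh(\kappa,\theta)$ fails if $\theta>\kappa$.
It also fails if $\theta=\kappa$ is singular, since $\kappa$ then splits into $\cf(\kappa)$ classes, each spanning fewer than $\kappa$ edges.

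$\br$ For general graphs, the best-known instance is the conjecture that $\egh(\aleph_1,\aleph_1)$ holds.
Hajnal and Komj\'ath \cite{HK} obtained partial results and consistency results about it.
Drawing on their ideas, Soukup \cite{Sou} proved that a parallel statement, about orientations of graphs of size and chromatic number $\aleph_1$, is independent of $\zfc$.

$\br$ For larger cardinals, D\v{z}amonja, Komj\'ath and Morgan \cite{DKM}, who call these colorings \emph{wild}, started from a supercompact cardinal and built a model with a singular strong limit $\lambda$ of countable cofinality such that $\p(G,\lambda,\lambda^+)$ holds for every graph $G$ of size and chromatic number $\lambda^+$.

\medskip

In our notation, the problem behind these works is the following.

\begin{q}[Erd\H{o}s, Galvin and Hajnal, \cite{EGH}; see also \cite{HK,DKM}]
For which infinite $\kappa$ does $\egh(\kappa,\kappa)$ hold? Failing that, for which $\theta\ge2$ does $\egh(\kappa,\theta)$ hold?
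\end{q}

As far as we know, not even $\egh(\kappa,2)$ had been derived from $\zfc+\gch$ for any uncountable $\kappa$.
We obtain the maximal number of colors from a single instance of $\gch$.

\begin{thma}
If $\mu$ is an infinite cardinal and $2^\mu=\mu^+$, then $\egh(\mu^{++},\mu^{++})$ holds.
For instance, $\ch$ implies $\egh(\aleph_2,\aleph_2)$.
\end{thma}

At strong limits, no additional axiom is needed.

\begin{thmat}
Let $\kappa\ge\aleph_0$ be a strong limit cardinal that is not a limit of Mahlo cardinals.
Then $\egh(\kappa,\theta)$ holds for every nonzero $\theta<\kappa$, and $\egh(\kappa,\kappa)$ holds iff $\kappa$ is regular.
\end{thmat}

Hence $\zfc$ gives a positive answer at $\aleph_0$, at the first inaccessible and at the first Mahlo cardinal.
Under $\gch$, the two theorems settle the problem at every infinite cardinal that is neither a limit of Mahlo cardinals nor the successor of a limit cardinal.
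For successors of singulars we have only partial results (Corollary~\ref{singular}), and we prove nothing about $\egh(\aleph_1,\theta)$.

With fewer colors, more can be done in $\zfc$.
We shall see that $\egh((2^\mu)^+,\aleph_0)$ holds for every infinite $\mu$.
Moreover, if there are no weakly compact cardinals, then \emph{every} graph $G$ with $\chr(G)>2^\mu$ satisfies $\p(G,\aleph_0,(2^\mu)^+)$ (Theorem~\ref{large}).

Our method comes from the paper \cite{RZ} of Rinot and Zhang, which in turn builds on Shelah's \cite{Sh21}.
There, one begins with a coloring that is only known to take large values, and forms the filter of all sets of colors to which the coloring can be confined.
This filter is highly complete, because the witnesses to confinement can be amalgamated.
A theorem in the style of Ulam then splits it into many positive sets, and composing the coloring with the splitting map yields all colors.

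For graphs, the witnesses are sets of vertices of large chromatic number. These cannot be amalgamated, as two of them may be disjoint.
We therefore keep only the witnesses that belong to a small model $M$ and contain a fixed vertex, generic over $M$.
This restores completeness, but now the splitting map has to lie in $M$, while the filter does not.
So Ulam's theorem is replaced by arguments going back to Sierpi\'nski and to Tarski, which draw the splitting map from a small pool fixed in advance.\footnote{Amalgamating the counterexamples to a small pool of candidates is also a theme of Shelah's \cite{Sh05}. For a systematic study of such pools, see \cite{IR}.}
The outcome is the next theorem.

\begin{thmb}
Suppose that $\mu,\lambda$ are infinite cardinals with $\lambda^\mu=\lambda$.
Let $G$ be a graph with $\chr(G)>\lambda$ that is the union of at most $2^\mu$ graphs, each of chromatic number at most $\lambda$. Then:
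\begin{enumerate}
\item $\p(G,\theta,\lambda^+)$ holds for every infinite $\theta$ with $2^{<\theta}\le\mu$;
\item if $2^\mu=\mu^+$, then $\p(G,\mu^+,\lambda^+)$ holds.
\end{enumerate}
\end{thmb}

Theorem~A' needs one more ingredient. The chromatic numbers of the subgraphs of $G$ might skip a long interval ending at an inaccessible cardinal, in which case Theorem~B does not apply.
We handle this case by an infinite descent along Aronszajn trees.

\section{Preliminaries}
Throughout, $G=(V,E)$ denotes a graph, so that $E\s[V]^2$. Subgraphs need not be induced.
We identify a set $F\s E$ with the graph $(V,F)$, and for $X\s V$ we write $F\restriction X:=F\cap[X]^2$.
A partition of $V$ \emph{defeats} a coloring $c:E\rightarrow\theta$ iff $c[E\restriction X]\neq\theta$ for each of its classes $X$. Any finer partition then defeats $c$ as well.
The principle $\p(G,\theta,\kappa)$ persists when edges are added to $G$, when $\kappa$ is decreased, and when $\theta$ is decreased to a nonzero cardinal.

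Filters are proper. A set is \emph{null} for a filter iff its complement is in the filter, and it is \emph{positive} otherwise.
Inaccessible and Mahlo cardinals are understood to be strong limits.

The first fact is elementary. For Clause~(3), take a proper coloring with values in ${}^\nu2$, and classify each edge by the first coordinate at which the colors of its endpoints differ.

\begin{fact}\label{basic}
\begin{enumerate}
\item If $F=\bigcup_{i\in I}F_i$, then $\chr(F)\le\prod_{i\in I}\chr(F_i)$.
\item If $X=\bigcup_{i\in I}X_i$ with $I\neq\emptyset$, then $\chr(E\restriction X)\le\sum_{i\in I}\chr(E\restriction X_i)$.
\item If $\chr(G)\le2^\nu$, where $\nu$ may be finite, then there is $d:E\rightarrow\nu$ all of whose fibers are bipartite.
\end{enumerate}
\end{fact}

The next fact is due to Sierpi\'nski \cite{Sie} for $\mu=\aleph_0$. We include the short proof.

\begin{fact}\label{sierpinski}
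If $\mu$ is infinite and $2^\mu=\mu^+$, then there are maps $\psi_\eta:\mu^+\rightarrow\mu^+$, $\eta<\mu$, such that for every $T\s\mu^+$ of size $\mu^+$, there is $\eta<\mu$ with $\psi_\eta[T]=\mu^+$.
\end{fact}
\begin{proof}
List all functions from $\mu$ to $\mu^+$ as $\langle\tau_\beta\mid\beta<\mu^+\rangle$.
For each $\alpha<\mu^+$, fix an injection $i_\alpha:\alpha\rightarrow\mu$, and arrange that $\psi_{i_\alpha(\beta)}(\alpha)=\tau_\beta(i_\alpha(\beta))$ for all $\beta<\alpha$.
If $T$ were a counterexample, there would be $\beta$ such that $\tau_\beta(\eta)\notin\psi_\eta[T]$ for all $\eta<\mu$.
Any $\alpha\in T$ above $\beta$ refutes this at $\eta=i_\alpha(\beta)$.
\end{proof}

The last two facts are needed only in Section~\ref{limits}.

\begin{fact}[Kurepa; see {\cite[Proposition~7.9]{Kan}}]\label{kurepa}
If $\theta<\delta$ are cardinals and $\delta$ is regular, then every tree of height $\delta$ whose levels have size less than $\theta$ has a cofinal branch.
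\end{fact}

\begin{fact}[Hajnal, \cite{Haj}]\label{hajnal}
Let $\kappa$ be an inaccessible cardinal having a stationary subset that reflects at no regular cardinal.
Then, for every proper $\kappa$-complete ideal $J$ on $\kappa$ containing all singletons, there are $\kappa$ pairwise disjoint subsets of $\kappa$ outside $J$.
\end{fact}

\section{Theorem~B}
Let $\mu$, $\lambda$ and $G$ be as in Theorem~B, and note that $2^\mu\le\lambda$.
Let $S$ be either ${}^\mu2$ or, in case $2^\mu=\mu^+$, the cardinal $\mu^+$.
By hypothesis, we may fix $d:E\rightarrow S$ all of whose fibers have chromatic number at most $\lambda$.

Let $\chi$ be a sufficiently large regular cardinal. As $\lambda^\mu=\lambda$, there is $M\prec H_\chi$ such that
$$|M|=\lambda,\qquad (\lambda+1)\cup\{G,S,d\}\s M,\qquad {}^\mu M\s M.$$
For either choice of $S$, we have $S\s M$.
By Fact~\ref{basic}(2), the sets $X\in M\cap\mathcal P(V)$ with $\chr(E\restriction X)\le\lambda$ do not cover $V$.
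Fix a vertex $y$ lying in none of them.

The following is our counterpart of the filter from \cite[\S4]{RZ} and \cite{Sh21}.

\begin{defn}
$\mathcal F:=\{T\s S\mid \exists X\in M\cap\mathcal P(V)\,(y\in X\ \&\ d[E\restriction X]\s T)\}$.
\end{defn}

\begin{prop}\label{filter}
\begin{enumerate}
\item $\mathcal F$ is a $\mu^+$-complete filter on $S$ for which all singletons are null.
\item Suppose that $\theta\le\lambda$, that $\psi:S\rightarrow\theta$ belongs to $M$, and that $\psi^{-1}\{\tau\}$ is positive for every $\tau<\theta$. Then $\psi\circ d$ witnesses $\p(G,\theta,\lambda^+)$.
\end{enumerate}
\end{prop}
\begin{proof}
We shall twice use the following observation. If $f:V\rightarrow\lambda$ is in $M$, then, since $\lambda\s M$, the class $X_f:=f^{-1}\{f(y)\}$ is in $M$, and hence $d[E\restriction X_f]\in\mathcal F$.

(1) Clearly, $\mathcal F$ contains $S$ and is closed under supersets.
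By the choice of $y$, every $X\in M\cap\mathcal P(V)$ containing $y$ spans an edge, so $\emptyset\notin\mathcal F$.
Given sets $T_i\in\mathcal F$ for $i<\mu$, pick corresponding witnesses $X_i$.
As ${}^\mu M\s M$, the set $X:=\bigcap_{i<\mu}X_i$ is in $M$. It contains $y$, and $d[E\restriction X]\s\bigcap_{i<\mu}T_i$. So $\mathcal F$ is $\mu^+$-complete.

Next, let $r\in S$. Since $r\in M$, elementarity provides a proper coloring $f:V\rightarrow\lambda$ of the graph $d^{-1}\{r\}$ with $f\in M$.
Then $r\notin d[E\restriction X_f]$, so $\{r\}$ is null.

(2) Otherwise, by elementarity, there is $f:V\rightarrow\lambda$ in $M$ whose fibers form a partition defeating $\psi\circ d$.
But $d[E\restriction X_f]$ is in $\mathcal F$, so it meets $\psi^{-1}\{\tau\}$ for every $\tau<\theta$.
Thus $\psi\circ d$ takes all values on $E\restriction X_f$, a contradiction.
\end{proof}

It remains to find a splitting map inside $M$.

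\begin{proof}[Proof of Theorem~B]
(1) Use $S:={}^\mu2$. We run a version of Tarski's tree argument.

Say that $i<\mu$ \emph{splits} a set $T\s S$ iff $\{r\in T\mid r(i)=0\}$ and $\{r\in T\mid r(i)=1\}$ are both positive.
Every positive $T$ is split by some $i$.
Otherwise, there is $r^*\in S$ such that $\{r\in T\mid r(i)\neq r^*(i)\}$ is null for each $i<\mu$.
These $\mu$ null sets, together with $\{r^*\}$, cover $T$, contradicting Proposition~\ref{filter}(1).

By recursion on the length of $s\in{}^{<\theta}2$, define $T_s\s S$ and $i_s<\mu$. Let
$$T_s:=\{r\in S\mid \forall\xi<\dom(s)\ (r(i_{s\restriction\xi})=s(\xi))\}.$$
If $T_s$ is positive, let $i_s$ split it. Otherwise, let $i_s:=0$.

Since $2^{<\theta}\le\mu$, we may pick $r^*\in S$ that belongs to no null set of the form $T_s$.
Define $z:\theta\rightarrow2$ recursively by $z(\xi):=r^*(i_{z\restriction\xi})$.
For every $\xi<\theta$, we have $r^*\in T_{z\restriction\xi}$, so $T_{z\restriction\xi}$ is positive and is split by $i_{z\restriction\xi}$.

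Let $\psi(r)$ be the least $\xi<\theta$ with $r(i_{z\restriction\xi})\neq z(\xi)$, or $0$ if there is none.
For every $\xi<\theta$, $\psi^{-1}\{\xi\}$ contains the positive set $\{r\in T_{z\restriction\xi}\mid r(i_{z\restriction\xi})\neq z(\xi)\}$.
As $\theta\le\mu$, the sequences $z$ and $\langle i_{z\restriction\xi}\mid\xi<\theta\rangle$ are in $M$, and hence so is $\psi$.
Now apply Proposition~\ref{filter}(2).

(2) Use $S:=\mu^+$. By elementarity, $M$ contains a sequence $\langle\psi_\eta\mid\eta<\mu\rangle$ as in Fact~\ref{sierpinski}, and then each $\psi_\eta$ is in $M$.
By Proposition~\ref{filter}(2), it suffices to find $\eta<\mu$ such that $\psi_\eta^{-1}\{\tau\}$ is positive for all $\tau<\mu^+$.

Suppose instead that for every $\eta<\mu$ there is $\tau_\eta<\mu^+$ with $\psi_\eta^{-1}\{\tau_\eta\}$ null.
By Proposition~\ref{filter}(1), $T:=\mu^+\setminus\bigcup_{\eta<\mu}\psi_\eta^{-1}\{\tau_\eta\}$ is in $\mathcal F$ and has size $\mu^+$.
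Yet $\tau_\eta\notin\psi_\eta[T]$ for all $\eta<\mu$, contradicting the choice of the sequence.
\end{proof}

\section{Successor cardinals}
The usual stretching argument for square-bracket relations carries over to graphs, with a proper coloring serving to order the endpoints of each edge.

\begin{lemma}\label{stretch}
If $\lambda$ is infinite, $\chr(G)=\lambda^+$ and $\p(G,\lambda,\lambda^+)$ holds, then $\p(G,\lambda^+,\lambda^+)$ holds.
\end{lemma}
\begin{proof}
Let $c:E\rightarrow\lambda$ witness $\p(G,\lambda,\lambda^+)$, and let $g:V\rightarrow\lambda^+$ be a proper coloring.
For each $\beta<\lambda^+$, fix a surjection $\pi_\beta:\lambda\rightarrow\beta+1$.
For an edge $e=\{x,y\}$ with $g(x)<g(y)$, put
$$c^+(e):=\pi_{g(y)}(c(e)).$$

Suppose that a partition $\langle X_i\mid i<\lambda\rangle$ defeats $c^+:E\rightarrow\lambda^+$. For each $i$, pick $\tau_i\in\lambda^+\setminus c^+[E\restriction X_i]$.
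Let $\beta^*:=\sup_{i<\lambda}\tau_i$, and for $i,j<\lambda$, let
$$X_{i,j}:=\{y\in X_i\mid g(y)>\beta^*\ \&\ \min(\pi_{g(y)}^{-1}\{\tau_i\})=j\}.$$
These sets, together with the independent sets $g^{-1}\{\beta\}$ for $\beta\le\beta^*$, partition $V$ into at most $\lambda$ classes.
An edge $e\s X_{i,j}$ with $c(e)=j$ would satisfy $c^+(e)=\tau_i$, so there is no such edge.
Thus the new partition defeats $c$, a contradiction.
\end{proof}

Theorem~A is the second clause of the next corollary.

\begin{cor}
Let $\mu$ be an infinite cardinal.
\begin{enumerate}
\item $\egh((2^\mu)^+,\theta)$ holds for every infinite $\theta$ with $2^{<\theta}\le\mu$.
\item If $2^\mu=\mu^+$, then $\egh(\mu^{++},\mu^{++})$ holds.
\end{enumerate}
\end{cor}
\begin{proof}
Put $\lambda:=2^\mu$, so that $\lambda^\mu=\lambda$. Let $G$ have chromatic number $\lambda^+$.
As $\lambda^+\le2^\lambda$, Fact~\ref{basic}(3) shows that $G$ is the union of $2^\mu$ bipartite graphs, so Theorem~B applies.
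Its first clause gives (1). Its second clause, followed by Lemma~\ref{stretch}, gives (2).
\end{proof}

Theorem~B also reaches some successors of singulars.

\begin{cor}\label{singular}
Suppose that $\lambda$ is singular, $\mu$ is infinite, $\lambda^\mu=\lambda$ and $\cf(\lambda)\le2^\mu$.
Then $\egh(\lambda^+,\aleph_0)$ holds. If in addition $2^\mu=\mu^+$, then $\egh(\lambda^+,\mu^+)$ holds.
\end{cor}
\begin{proof}
Suppose that $\chr(G)=\lambda^+$, and let $g:V\rightarrow\lambda^+$ be a proper coloring.
Fix cardinals $\langle\lambda_j\mid j<\cf(\lambda)\rangle$ cofinal in $\lambda$, and injections $i_\beta:\beta\rightarrow\lambda$ for $\beta<\lambda^+$.
Let $H_j$ be the graph on $\lambda^+$ joining $\alpha<\beta$ iff $i_\beta(\alpha)<\lambda_j$.
Each vertex of $H_j$ has fewer than $\lambda$ smaller neighbors, so the greedy coloring shows that $\chr(H_j)\le\lambda$.
The graphs $\{e\in E\mid g[e]\in H_j\}$ cover $E$ and have chromatic number at most $\lambda$. So Theorem~B applies.
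\end{proof}

For example, $\egh((\beth_{\omega_1})^+,\aleph_0)$ is a theorem of $\zfc$.

\section{Strong limit cardinals}\label{limits}
We begin with graphs whose subgraphs skip an interval of chromatic numbers.

\begin{lemma}\label{gap}
Suppose that $\lambda<\nu$ are infinite cardinals, $\nu$ is a strong limit, and the interval $(\lambda,\nu]$ contains no weakly compact cardinal.
Suppose also that $\nu\le\chr(G)\le2^\nu$, and that no subgraph of $G$ has chromatic number strictly between $\lambda$ and $\nu$.

Then $\nu$ is inaccessible, and $\p(G,\theta,\nu)$ holds for every infinite $\theta<\nu$.
\end{lemma}
\begin{proof}
Call $F\s E$ \emph{small} iff $\chr(F)<\nu$, or equivalently, $\chr(F)\le\lambda$.
As $\nu$ is a strong limit, Fact~\ref{basic}(1) implies that a union of fewer than $\nu$ small sets is small.
Fix $d:E\rightarrow\nu$ with bipartite fibers. Then $d^{-1}[\alpha]$ is small for every $\alpha<\nu$, so $E$ is the union of $\cf(\nu)$ small sets.
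Since $E$ is not small, $\nu$ is inaccessible.

Call a partition of $V$ \emph{coarse} iff it has fewer than $\nu$ classes.
Any family of fewer than $\nu$ coarse partitions has a coarse common refinement.
Let $\theta<\nu$ be infinite, and suppose that $\p(G,\theta,\nu)$ fails. We shall derive a contradiction.

\begin{claim}\label{few}
Let $F\s E$ and $h:F\rightarrow S$, where $0<|S|<\nu$.
There is a coarse partition such that $|h[F\restriction X]|<\theta$ for each of its classes $X$.
\end{claim}
\begin{proof}
Extend $h$ arbitrarily to $E$. For each $\psi:S\rightarrow\theta$, some coarse partition defeats $\psi\circ h$.
As there are fewer than $\nu$ such maps, a single coarse partition defeats all these colorings.
If $h$ took at least $\theta$ values on the edges within one class, then some $\psi$ would map these values onto $\theta$, which is impossible.
\end{proof}

Let $C$ be the club of all strong limit cardinals strictly between $\max\{\lambda,\theta\}$ and $\nu$, and let
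$$D:=\{\delta\in C\cup\{\nu\}\mid\cf(\delta)>\theta\}.$$

\begin{claim}\label{trees}
For each $\delta\in D$ there are functions $t^\delta_\beta:\beta\rightarrow2$, $\beta<\delta$, with the following property.
Whenever $\langle B_\alpha\mid\alpha<\delta\rangle$ is $\s$-decreasing and satisfies
$$B_\alpha\s\delta\setminus\alpha\quad\text{and}\quad|\{t^\delta_\beta\restriction\alpha\mid\beta\in B_\alpha\}|<\theta$$
for all $\alpha<\delta$, some $B_\alpha$ is empty.
\end{claim}
\begin{proof}
There are two cases.

$\br$ If $\delta$ is regular, then it is inaccessible and not weakly compact, so there is a $\delta$-Aronszajn tree that is a downward closed subset of ${}^{<\delta}2$.
Choose $t^\delta_\beta$ from its $\beta^{\text{th}}$ level.
If no $B_\alpha$ were empty, then $\{t^\delta_\beta\restriction\alpha\mid\alpha<\delta,\ \beta\in B_\alpha\}$ would be a downward closed subtree of height $\delta$ with levels of size less than $\theta$.
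This contradicts Fact~\ref{kurepa}.

$\br$ If $\delta$ is singular, let $\sigma:=\cf(\delta)$ and fix an increasing sequence $\langle\delta_i\mid i<\sigma\rangle$ cofinal in $\delta$.
For $\beta\in\delta\setminus\sigma$, arrange that $t^\delta_\beta\restriction\sigma$ is the characteristic function of $\{i\}$, where $i$ is least with $\beta<\delta_i$.
Since $\theta<\sigma$, the hypothesis on $B_\sigma$ implies that $B_\sigma\s\alpha$ for some $\alpha\in\delta\setminus\sigma$.
Then $B_\alpha\s B_\sigma\setminus\alpha=\emptyset$.
\end{proof}

A \emph{gauge} for a set $F\s E$ is a map $\gamma:V\rightarrow\nu$ such that $F\restriction\gamma^{-1}[\alpha]$ is small for every $\alpha<\nu$.

\begin{claim}\label{gauge}
Suppose that $F\s E$, and that $o:F\rightarrow V$, $m:F\rightarrow\nu$ and $\delta:V\rightarrow C\cup\{\nu\}$ satisfy:
\begin{itemize}
\item for every $e\in F$, $o(e)\in e$, $\delta(o(e))\in D$ and $m(e)<\delta(o(e))$;
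\item for every $\alpha<\nu$, $m^{-1}[\alpha]$ is small.
\end{itemize}
Then $F$ has a gauge $\gamma$ such that $\gamma(y)<\delta(y)$ for all $y\in V$.
\end{claim}
\begin{proof}
For $\alpha<\nu$, define $h_\alpha:F\setminus m^{-1}[\alpha]\rightarrow{}^\alpha2$ by
$$h_\alpha(e):=t^{\delta(o(e))}_{m(e)}\restriction\alpha.$$
Using Claim~\ref{few} and the smallness of $m^{-1}[\alpha]$, recursively choose coarse partitions $\mathcal P_\alpha$, $\alpha<\nu$, each refining all earlier ones, such that for every $X\in\mathcal P_\alpha$:
\begin{itemize}
\item $m(e)\ge\alpha$ for all $e\in F\restriction X$;
\item $|h_\alpha[F\restriction X]|<\theta$.
\end{itemize}
For $y\in V$ and $\alpha<\nu$, let
$$B_\alpha(y):=\{m(e)\mid e\in F,\ o(e)=y,\ e\text{ is contained in a class of }\mathcal P_\alpha\}.$$
These sets decrease as $\alpha$ grows. If $\delta(y)\notin D$, they are all empty.
If $\delta(y)\in D$, then $\langle B_\alpha(y)\mid\alpha<\delta(y)\rangle$ is as in Claim~\ref{trees}.
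In either case, we may pick $\gamma(y)<\delta(y)$ with $B_{\gamma(y)}(y)=\emptyset$.

Let $\alpha<\nu$ and $e\in F\restriction\gamma^{-1}[\alpha]$. Then $B_\alpha(o(e))=\emptyset$, so $e$ is contained in no class of $\mathcal P_\alpha$.
Thus $\mathcal P_\alpha$ witnesses that $F\restriction\gamma^{-1}[\alpha]$ is small.
\end{proof}

\begin{claim}\label{descent}
Let $\gamma$ be a gauge for $F\s E$.
Then $F=R\cup\bigcup_{j\le\theta}F_j$, where $R$ is small and each $F_j$ has a gauge $\gamma_j$ such that $\gamma_j(y)<\gamma(y)$ whenever $y\in e\in F_j$.
\end{claim}
\begin{proof}
For every $\alpha<\nu$, the edges of $F$ that \emph{meet} $\gamma^{-1}[\alpha]$ form a small set: color $F\restriction\gamma^{-1}[\alpha]$ properly, and use one new color for all vertices outside $\gamma^{-1}[\alpha]$.

Put $Z:=\gamma^{-1}[\min(C)]$. Let $\delta(y):=\max(C\cap(\gamma(y)+1))$ for $y\in V\setminus Z$, and let $\delta(y):=\min(C)$ for $y\in Z$.
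Let $R$ consist of the edges of $F$ that meet $Z$, together with the edges of $F$ on which $\delta$ is constant.
Edges of the first kind form a small set.
Edges of the second kind form the union of the vertex-disjoint graphs $F\restriction\delta^{-1}\{\beta\}$, $\beta\in C$.
Each of these is small, since $\gamma$ is bounded on $\delta^{-1}\{\beta\}$. So each has chromatic number at most $\lambda$, and so does their union.
Hence $R$ is small.

For $e=\{x,y\}\in F\setminus R$ with $\delta(x)<\delta(y)$, put $o(e):=y$ and $m(e):=\delta(x)$.
If $m(e)<\alpha$, then $e$ meets $\gamma^{-1}[\min(C\setminus\alpha)]$. So $m^{-1}[\alpha]$ is small for every $\alpha<\nu$.
We now divide $F\setminus R$ according to the cofinality of $\delta(o(e))$.

$\br$ Let $F_\theta:=\{e\in F\setminus R\mid\delta(o(e))\in D\}$, and let $\gamma_\theta$ be the gauge for it given by Claim~\ref{gauge}.

$\br$ For each $\beta\in C\setminus D$, fix $s_\beta:\theta\rightarrow\beta$ with cofinal image. For $j<\theta$, let
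$$F_j:=\{e\in F\setminus R\mid\delta(o(e))\notin D\ \&\ m(e)<s_{\delta(o(e))}(j)\}.$$
Let $\gamma_j(y):=s_{\delta(y)}(j)$ if $\delta(y)\notin D$, and $\gamma_j(y):=0$ otherwise.
Then $F_j\restriction\gamma_j^{-1}[\alpha]\s m^{-1}[\alpha]$ for all $\alpha<\nu$, so $\gamma_j$ is a gauge for $F_j$.

The sets $F_j$, $j\le\theta$, cover $F\setminus R$. Finally, if $y\in e\in F_j$, then $y\notin Z$, so $\gamma_j(y)<\delta(y)\le\gamma(y)$.
\end{proof}

Apply Claim~\ref{gauge} with $F:=E$, $m:=d$, $\delta$ constantly $\nu$, and $o(e)$ an arbitrary endpoint of $e$.
This yields a gauge $\gamma_\emptyset$ for $F_\emptyset:=E$.
Iterating Claim~\ref{descent}, we obtain, for each $s\in{}^{<\omega}(\theta+1)$, a set $F_s\s E$, a gauge $\gamma_s$ for it, and a small set $R_s$, such that
$$F_s=R_s\cup\bigcup\nolimits_{j\le\theta}F_{s{}^\smallfrown\langle j\rangle},$$
and $\gamma_{s{}^\smallfrown\langle j\rangle}(y)<\gamma_s(y)$ whenever $y\in e\in F_{s{}^\smallfrown\langle j\rangle}$.

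The union of the $\theta$ many sets $R_s$ is small, so some edge $e$ lies outside it.
There is then $z:\omega\rightarrow\theta+1$ with $e\in F_{z\restriction n}$ for all $n<\omega$.
For $y\in e$, the sequence of ordinals $\langle\gamma_{z\restriction n}(y)\mid n<\omega\rangle$ is strictly decreasing, which is absurd.
\end{proof}

Combining the lemma with Theorem~B removes the need to know the exact chromatic number.

\begin{thm}\label{large}
Suppose that $\theta,\mu$ are infinite cardinals with $2^{<\theta}\le\mu$.
If $\chr(G)>2^\mu$ and the interval $(\mu,\chr(G)]$ contains no weakly compact cardinal, then $\p(G,\theta,(2^\mu)^+)$ holds.
\end{thm}
\begin{proof}
Put $\lambda:=2^\mu$. By passing to a subgraph, we may assume that no subgraph of $G$ has chromatic number strictly between $\lambda$ and $\chr(G)$.
Let $\nu$ be least such that $\chr(G)\le2^\nu$. Then $\mu<\nu\le\chr(G)$.

$\br$ If $\nu$ is a strong limit, then $\theta<\lambda<\nu$, and Lemma~\ref{gap} gives $\p(G,\theta,\nu)$.

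$\br$ Otherwise, fix a cardinal $\sigma$ with $\mu\le\sigma<\nu\le2^\sigma$.
By the minimality of $\nu$, $\chr(G)>2^\sigma$. By Fact~\ref{basic}(3), $G$ is the union of at most $2^\sigma$ bipartite graphs.
So Theorem~B(1), with $(\sigma,2^\sigma)$ in the role of $(\mu,\lambda)$, gives $\p(G,\theta,(2^\sigma)^+)$.

In both cases, $\p(G,\theta,\lambda^+)$ follows.
\end{proof}

Theorem~B has a finite counterpart, in which a family of perfect hash functions (see \cite{FK}) takes the place of Sierpi\'nski's maps.

\begin{lemma}\label{finite}
For every integer $k\ge2$, there is an integer $n$ such that $\p(G,k,k+1)$ holds whenever $\chr(G)=2^n$.
\end{lemma}
\begin{proof}
Put $p:=k!/k^k$ and $t(n):=\lceil(k\ln n)/p\rceil$.
Since $k^{t(n)}$ is bounded by a polynomial in $n$, we may fix $n\ge k$ such that $t:=t(n)$ satisfies $k^t\cdot2^{k-1}<2^n$.

A random map from $n$ to $k$ sends a given $k$-element set onto $k$ with probability $p$.
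As $\binom nk(1-p)^t<n^ke^{-pt}\le1$, there are maps $\psi_0,\ldots,\psi_{t-1}:n\rightarrow k$ such that every $k$-element subset of $n$ is sent onto $k$ by one of them.

Suppose that $\chr(G)=2^n$, and fix $d:E\rightarrow n$ with bipartite fibers.
If $\p(G,k,k+1)$ fails, then a single partition into at most $k^t$ classes defeats all the colorings $\psi_i\circ d$.
For each class $X$, $d$ takes fewer than $k$ values on $E\restriction X$, so $\chr(E\restriction X)\le2^{k-1}$.
Hence $\chr(G)\le k^t\cdot2^{k-1}<2^n$, a contradiction.
\end{proof}

The local colorings are assembled as follows.

\begin{lemma}\label{glue}
Let $\langle\theta_i\mid i<\cf(\kappa)\rangle$ be an increasing sequence of nonzero cardinals, cofinal in a limit cardinal $\kappa\ge\aleph_0$.
Suppose that $\langle F_i\mid i<\cf(\kappa)\rangle$ are pairwise disjoint subsets of $E$ such that $\p(F_i,\theta_i,\theta_i^+)$ holds for all $i$.

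Then $\p(G,\theta,\kappa)$ holds for every nonzero $\theta<\kappa$. If $\kappa$ is regular, then $\p(G,\kappa,\kappa)$ holds.
\end{lemma}
\begin{proof}
Let $c:E\rightarrow\kappa$ extend a witness for each $F_i$. Consider a partition of $V$ into fewer than $\kappa$ classes.
For all sufficiently large $i$, there is a class $X_i$ with $\theta_i\s c[E\restriction X_i]$.
So, for a nonzero $\theta<\kappa$, replacing all values of $c$ outside $\theta$ by $0$ gives a witness to $\p(G,\theta,\kappa)$.
If $\kappa$ is regular, then one class serves as $X_i$ for cofinally many $i$, and $c$ takes all $\kappa$ values on it.
\end{proof}

\begin{thm}\label{stronglimit}
Let $\kappa$ be an uncountable strong limit cardinal that is neither weakly compact nor a limit of weakly compact cardinals.
\begin{enumerate}
\item $\egh(\kappa,\theta)$ holds for every nonzero $\theta<\kappa$.
\item If $\kappa$ is regular and has a stationary subset that reflects at no regular cardinal, then $\egh(\kappa,\kappa)$ holds.
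\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $\chr(G)=\kappa$.
Fix an increasing sequence $\langle\theta_i\mid i<\cf(\kappa)\rangle$ of infinite cardinals, cofinal in $\kappa$, such that $(\theta_0,\kappa]$ contains no weakly compact cardinal.
Let $\Sigma:=\{\chr(F)\mid F\s E\}\cap\kappa$.

$\br$ Suppose that $\Sigma$ is bounded by a cardinal $\lambda$ with $\theta_0\le\lambda<\kappa$.
Then Lemma~\ref{gap}, with $\nu:=\kappa$, gives $\p(G,\theta,\kappa)$ for all nonzero $\theta<\kappa$.

Under the hypothesis of (2), let $g:V\rightarrow\kappa$ be a proper coloring.
By Fact~\ref{basic}(2), $\{A\s\kappa\mid\chr(E\restriction g^{-1}[A])<\kappa\}$ is a proper $\kappa$-complete ideal containing all singletons.
So Fact~\ref{hajnal} provides pairwise disjoint sets $F_i\s E$, $i<\kappa$, each of chromatic number $\kappa$.
Lemma~\ref{gap} gives $\p(F_i,\theta_i,\kappa)$ for each $i$, and then Lemma~\ref{glue} gives $\p(G,\kappa,\kappa)$.

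$\br$ Suppose that $\Sigma$ is unbounded in $\kappa$.
We recursively choose pairwise disjoint sets $F_i\s E$, $i<\cf(\kappa)$, with
$$2^{2^{\theta_i}}<\chr(F_i)<\kappa.$$
At stage $i$, let $U:=\bigcup_{j<i}F_j$. As $\kappa$ is a strong limit and $i<\cf(\kappa)$, Fact~\ref{basic}(1) gives $\chr(U)<\kappa$.
Pick $F\s E$ with $\max\{\chr(U),2^{2^{\theta_i}}\}<\chr(F)<\kappa$, and put $F_i:=F\setminus U$.
Since $\chr(F)\le\chr(F_i)\cdot\chr(U)$, we have $\chr(F_i)=\chr(F)$, as required.

Theorem~\ref{large}, with $\mu:=2^{\theta_i}$, implies $\p(F_i,\theta_i,\theta_i^+)$ for each $i$.
Both clauses now follow from Lemma~\ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorem~A']
The failure of $\egh(\kappa,\kappa)$ for singular $\kappa$ was noted in the Introduction, so only the positive assertions remain.

Suppose first that $\chr(G)=\kappa=\aleph_0$.
By the de Bruijn--Erd\H{o}s theorem \cite{dBE}, a graph of infinite chromatic number has finite subgraphs of arbitrarily large chromatic number.
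Deleting a vertex lowers the chromatic number by at most one, so it has finite subgraphs of every positive finite chromatic number.
This remains true after finitely many vertices are removed.
Thus, by Lemma~\ref{finite}, we may recursively pick vertex-disjoint finite subgraphs $F_i$ of $G$ satisfying $\p(F_i,i+2,i+3)$ for $i<\omega$.
Lemma~\ref{glue} then gives $\p(G,\aleph_0,\aleph_0)$.

Now let $\kappa$ be uncountable, and fix $\lambda<\kappa$ above all Mahlo cardinals smaller than $\kappa$.
Every weakly compact cardinal is both Mahlo and a limit of Mahlo cardinals, so Theorem~\ref{stronglimit} applies to $\kappa$.
It remains to check the hypothesis of its second clause when $\kappa$ is regular.
If $\kappa$ is not Mahlo, then it has a club of singular cardinals, and this club is bounded in every smaller regular cardinal.
If $\kappa$ is Mahlo, then the inaccessibles between $\lambda$ and $\kappa$ form a stationary set.
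A regular cardinal below $\kappa$ at which this set reflects would be a Mahlo cardinal above $\lambda$, and there is none.
\end{proof}

\end{document}
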